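\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\FW}{\operatorname{FW}}

\begin{document}
\title{\bf\Large Matrix-Weighted Besov--Triebel--Lizorkin-Type Spaces:
Necessary and Sufficient Conditions for Invariance on Indices
with General Weights and Growth Functions}
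\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when two matrix-weighted Triebel--Lizorkin-type sequence
spaces $\dot f^{s_0,\upsilon_0}_{p_0,q_0}(W_0)$ and
$\dot f^{s_1,\upsilon_1}_{p_1,q_1}(W_1)$ with finite indices coincide.
The two growth functions and the two matrix weights are arbitrary.
For common $s$ and $q$ and for $p_0\ne p_1$, the spaces coincide if and
only if their quasi-norms are comparable on single cubes and
$\upsilon_0^{p_0}$ and $\upsilon_1^{p_1}$ satisfy a mutual $A_\infty$
condition. Bu, Yang, Yuan and Zhang had settled the case of one weight
and one particular pair of growth functions. For matrix
$\cA_{p,\infty}$ weights we find all coincidences between Besov-type and
Triebel--Lizorkin-type function spaces with different indices, including
$q=\infty$. We also show that every such weight generates a scale of
spaces that is invariant on the whole range $(0,\infty)$ of the
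integrable index.
\end{abstract}

\section{Introduction}

All functions in this article are defined on $\mathbb R^n$, and $\D$
denotes the family of dyadic cubes.

Frazier and Jawerth \cite[Corollary 5.7]{FJ} proved a John--Nirenberg
theorem for sequences: up to equivalence, the quasi-norm
\begin{equation}\label{FJ}
\sup_{P\in\D}\frac1{|P|^{1/p}}\bigg\|\Big(\sum_{Q\in\D,\,Q\subset P}
\big[|Q|^{-\frac sn-\frac12}|t_Q|\one_Q\big]^q\Big)^{1/q}\bigg\|_{L^p}
\end{equation}
does not depend on the integrable index $p\in(0,\infty)$. Bownik
\cite[Theorem 3.6]{Bow} obtained the same conclusion for doubling
measures. Replacing $|P|^{1/p}$ by $|P|^\tau$ gives the
Triebel--Lizorkin-type spaces of Yang and Yuan \cite{YY10}, and Haroske
and Liu \cite{HL} allowed more general functions of the edge length.
Matrix-weighted versions go back to Volberg \cite{Vol} and were developed
by Frazier and Roudenko \cite{FR} and by Bu, Hyt\"onen, Yang and Yuan
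\cite{BHYY1,BHYY5}.

Bu, Yang, Yuan and Zhang \cite{BYYZ} combined these lines in the spaces
$\dot A^{s,\upsilon}_{p,q}(W)$ and their sequence spaces
$\dot a^{s,\upsilon}_{p,q}(W)$, where $(A,a)\in\{(B,b),(F,f)\}$, $W$ is an
$m\times m$ matrix weight and $\upsilon$ is a growth function. Their main
aim, \cite[Question 1]{BYYZ}, was to find out whether the invariance of
\eqref{FJ} survives in this setting. Put $E_W:=\|W\|$ and
$\upsilon_{\tau,W}(Q):=(\int_QE_W)^\tau$. They showed in
\cite[Theorem 6.4]{BYYZ} that, if $E_W$ is doubling and $p\ne q$ are
finite, then
\begin{equation}\label{old}
\dot f^{s,\upsilon_{1/q,W}}_{q,q}(W)=\dot f^{s,\upsilon_{1/p,W}}_{p,q}(W)
\quad\Longleftrightarrow\quad W\sim E_WI_m.
\end{equation}
The same holds for the function spaces when $W\in\cA_{p\wedge q,\infty}$
\cite[Theorem 6.6]{BYYZ}. This result concerns one weight and one pair
of growth functions, and it yields invariance only for weights that are
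essentially scalar. The general problem is the following.

\begin{question}\label{Q}
For which matrix weights, growth functions and indices is
$\dot a^{s_0,\upsilon_0}_{p_0,q_0}(W_0)=\dot a^{s_1,\upsilon_1}_{p_1,q_1}(W_1)$?
\end{question}

We prove four results on this question. First, Theorem \ref{main} answers
it for Triebel--Lizorkin-type sequence spaces with finite indices, with
no assumption on the matrix weights and for all growth functions.
Second, Theorem \ref{rigid} shows that $s$ and $q$, and for Besov-type
spaces also $p$, can be changed only when the space is a weighted
$\ell^\infty$ space. Third, for $\cA_{p,\infty}$ weights, the setting of
the function space theory in \cite{BYYZ}, we determine all coincidences
between spaces with different indices, including $q=\infty$. Invariance
on $p$ is then governed by a Fujii--Wilson condition (Theorem \ref{func}).
Fourth, Theorem \ref{scale} gives a positive answer to
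\cite[Question 1]{BYYZ} for every $W\in\cA_{p,\infty}$, provided that the
weight is allowed to vary with the index. Namely, there is a scalar
function $h$ such that $W_r:=(hW^{1/p})^r\in\cA_{r,\infty}$ and
\[
\dot F^{s,\upsilon_{1/r,W_r}}_{r,q}(W_r)=\dot F^{s,\upsilon_{1/p,W}}_{p,q}(W)
\quad\text{for all }r\in(0,\infty).
\]
Remark \ref{scope} lists the two cases of Question \ref{Q} that we do not
settle.

The usual reduction to unweighted spaces by reducing operators is not
available for arbitrary weights. We instead stop on the size of all
preceding coefficients, measured in the norm attached to the current
cube. This quantity has bounded jumps because the growth function is
doubling, even if the weight is not.

Section \ref{s2} contains the definitions and the main theorems.
Section \ref{s3} studies Carleson families for set functions that need
not be additive. The main theorems are proved in Section \ref{s4}.
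Section \ref{s5} gives applications and a comparison with earlier work.

We end with some notation. For $Q\in\D$, let $\ell(Q)=2^{-j_Q}$ be its
edge length, $x_Q$ its lower left corner and $\widehat Q$ its parent. Let
$\D_j:=\{Q\in\D:j_Q=j\}$. For $\cS\subset\D$ and $\mu:\D\to(0,\infty)$, put
\[
\cS(P):=\{Q\in\cS:Q\subset P\},\qquad \mu(\cS):=\sum_{Q\in\cS}\mu(Q).
\]
A family is \emph{disjoint} if its cubes are pairwise disjoint. A scalar
weight $w$ is identified with the set function $w(E):=\int_Ew$. The
standard basis of $\mathbb C^m$ is $e_1,\dots,e_m$, and $\ell^q$ sums are
suprema when $q=\infty$. The constants in $\lesssim$ and $\sim$ do not
depend on cubes, families of cubes, vectors or sequences. Equality of
spaces includes equivalence of quasi-norms.

\section{Matrix-Weighted Spaces and Main Results}\label{s2}

We recall the spaces in Subsection \ref{s21} and state the criteria for
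their coincidence in Subsection \ref{s22}.

\subsection{Definition of $\dot a^{s,\upsilon}_{p,q}(W)$}\label{s21}

A \emph{matrix weight} is a locally integrable $m\times m$ matrix function
$W$ that is positive definite almost everywhere. For $p\in(0,\infty)$ and
any cube $Q$, there is a positive definite matrix $A_Q$, a \emph{reducing
operator}, such that $|A_Qz|\sim(\fint_Q|W^{1/p}z|^p)^{1/p}$ for all
$z\in\mathbb C^m$, with constants depending only on $m$ and $p$; see
\cite[Section 2]{BHYY4}. By \cite[Proposition 3.7]{BHYY4},
\begin{equation}\label{Ainf}
W\in\cA_{p,\infty}\quad\Longleftrightarrow\quad
\sup_{\text{cube }Q}\fint_Q\log_+\|A_QW^{-1/p}\|<\infty .
\end{equation}

A \emph{growth function} is a map $\upsilon:\D\to(0,\infty)$ such that, for
some $\delta_1\le\delta_2$ and $\omega\ge0$,
\[
\frac{\upsilon(Q)}{\upsilon(R)}\lesssim
\Big[1+\frac{|x_Q-x_R|}{\ell(Q)\vee\ell(R)}\Big]^\omega
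\max_{i=1,2}\Big(\frac{|Q|}{|R|}\Big)^{\delta_i}.
\]

\begin{definition}[\cite{BYYZ}]
Let $a\in\{b,f\}$, $s\in\mathbb R$, $p\in(0,\infty)$ and $q\in(0,\infty]$.
For $t=\{t_Q\}_{Q\in\D}$ in $\mathbb C^m$, put
$g_Q:=|Q|^{-\frac sn-\frac12}|W^{1/p}t_Q|\one_Q$ and
\[
[t]_P:=\begin{cases}
\big\|\big(\sum_{Q\in\D(P)}g_Q^q\big)^{1/q}\big\|_{L^p}&\text{if }a=f,\\[4pt]
\big(\sum_{j\ge j_P}\big\|\sum_{Q\in\D_j(P)}g_Q\big\|_{L^p}^q\big)^{1/q}
&\text{if }a=b.\end{cases}
\]
The space $\dot a^{s,\upsilon}_{p,q}(W)$ consists of all $t$ with
$\|t\|:=\sup_{P\in\D}[t]_P/\upsilon(P)<\infty$.
\end{definition}

The function space $\dot A^{s,\upsilon}_{p,q}(W)$ is defined in the same
way for distributions $f$ modulo polynomials, with $\sum_{Q\in\D_j}g_Q$
replaced by $2^{js}|W^{1/p}(\varphi_j*f)|$, where $\varphi$ is a
Littlewood--Paley function \cite[Definition 2.1]{BYYZ}.

With $\theta:=\min\{1,p,q\}$, the map $t\mapsto[t]_P^\theta$ is subadditive.
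By monotone convergence, two of the above quasi-norms are equivalent as
soon as they are equivalent on finitely supported sequences.

We call a positive function $\upsilon$ on $\D$ \emph{regular} if, for some
$D\ge1$,
\begin{equation}\label{reg}
\upsilon(Q)\le\upsilon(\widehat Q)\le D\upsilon(Q)\qquad(Q\in\D).
\end{equation}
Assuming regularity loses no growth function. Indeed, $[t]_P$ increases
with $P$, so replacing $\upsilon$ by
$\upsilon_*(Q):=\inf_{P\supset Q}\upsilon(P)$ does not change $\|t\|$. A
growth function takes comparable values on equally sized large ancestors
of two given cubes. Hence either $\upsilon_*\equiv0$ and the space is
$\{0\}$, or $\upsilon_*$ is positive. In the second case $\upsilon_*$ is
regular, since $\upsilon_*(Q)=\upsilon(Q)\wedge\upsilon_*(\widehat Q)$.
\emph{From now on we exclude the zero space and assume \eqref{reg}.}
Nothing else is required of $\upsilon$ for the sequence spaces.

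The sequence whose only nonzero entry is $t_Q=z$ has quasi-norm
\[
N_Q(z):=\frac{|Q|^{-\frac sn-\frac12}}{\upsilon(Q)}
\Big(\int_Q|W^{1/p}z|^p\Big)^{1/p}.
\]
Thus $\|t\|_\infty:=\sup_QN_Q(t_Q)\le\|t\|$. We call the space \emph{flat}
if $\|t\|\sim\|t\|_\infty$.

\subsection{Criteria for Coincidence}\label{s22}

\begin{definition}
For $\mu:\D\to(0,\infty)$ and $\cS\subset\D$, let
\[
\Car_\mu(\cS):=\sup_{P\in\D}\frac{\mu(\cS(P))}{\mu(P)}.
\]
We call $\mu$ \emph{packing} if $\Car_\mu(\cE)\lesssim1$ for all disjoint
families $\cE$, and \emph{summable} if $\Car_\mu(\D)<\infty$. We write
$\mu_0\asymp\mu_1$ if $\Car_{\mu_0}(\cS)\sim\Car_{\mu_1}(\cS)$ for all
finite, or equivalently all, $\cS\subset\D$.
\end{definition}

For $i\in\{0,1\}$, let $X_i$ be the sequence space with data
$a_i,s_i,p_i,q_i,\upsilon_i,W_i$, where $W_i$ is an arbitrary matrix weight.
We write $\|\cdot\|_i$, $[\cdot]_{i,P}$ and $N^i_Q$ for the associated
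quantities and put $\mu_i:=\upsilon_i^{p_i}$. Consider the conditions
\begin{itemize}
\item[(C1)] $N^0_Q(z)\sim N^1_Q(z)$ for all $Q\in\D$ and $z\in\mathbb C^m$;
\item[(C2)] $\mu_0\asymp\mu_1$;
\item[(C3)] $p_0=p_1$, or both $\mu_0$ and $\mu_1$ are packing;
\item[(C4)] $(s_0,q_0)=(s_1,q_1)$, or both $\mu_0$ and $\mu_1$ are summable.
\end{itemize}
Only (C1) involves the weights. When $p_0\ne p_1$, conditions (C2) and
(C3) together form a mutual $A_\infty$ condition; see Proposition
\ref{mutual}.

\begin{theorem}\label{main}
Let $a_0=a_1=f$.
\begin{itemize}
\item[\rm(i)] If $q_0,q_1\in(0,\infty)$, then $X_0=X_1$ if and only if
{\rm(C1)--(C4)} hold.
\item[\rm(ii)] If $s_0=s_1$ and $q_0=q_1=\infty$, then {\rm(C1)--(C3)} are
sufficient for $X_0=X_1$. They are also necessary if
$E_{W_0}\asymp E_{W_1}$, and in particular if $W_0=W_1$ or if
$W_i\in\cA_{p_i,\infty}$ for both $i$.
\end{itemize}
\end{theorem}

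\begin{theorem}\label{rigid}
Let $a_0,a_1\in\{b,f\}$ and $q_0,q_1\in(0,\infty]$. Assume one of the
following:
\begin{itemize}
\item[\rm(a)] $(s_0,q_0)\ne(s_1,q_1)$;
\item[\rm(b)] $a_0=a_1=b$ and $p_0\ne p_1$;
\item[\rm(c)] $a_0=b$, $a_1=f$ and $p_0\ne q_0$.
\end{itemize}
Then $X_0=X_1$ if and only if {\rm(C1)} holds and both spaces are flat.
\end{theorem}

Flatness can be read off from the data as follows.

\begin{proposition}\label{flat}
Let $\mu:=\upsilon^p$. The space $\dot a^{s,\upsilon}_{p,q}(W)$ is flat if
and only if
\begin{itemize}
\item[\rm(i)] $\mu$ is summable, when $q<\infty$;
\item[\rm(ii)] $\sup_j\Car_\mu(\D_j)<\infty$, when $a=b$ and $q=\infty$;
\item[\rm(iii)] $\int\sup_{Q\in\D(P)}\frac{\mu(Q)}{|Q|}
\|W^{1/p}A_Q^{-1}\|^p\one_Q\lesssim\mu(P)$ for all $P\in\D$, when $a=f$ and
$q=\infty$.
\end{itemize}
\end{proposition}

\begin{remark}\label{scope}
Since $\dot b^{s,\upsilon}_{p,p}(W)=\dot f^{s,\upsilon}_{p,p}(W)$, these
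results decide whether $X_0=X_1$ except in two cases.

The first is that of two Besov-type spaces with the same $(s,p,q)$ and
$p\ne q$, where no index changes. The second is Theorem \ref{main}(ii)
without the assumption $E_{W_0}\asymp E_{W_1}$, where (C2) need not hold.
For example, let $m=1$, let $w_0,w_1$ be doubling weights and let
$\upsilon_i=w_i^{1/p_i}$ as set functions. For $q=\infty$ both quasi-norms
equal $\sup_Q|Q|^{-s/n-1/2}|t_Q|$, whether or not $w_0\asymp w_1$.
\end{remark}

\section{Carleson Families and Proof of Proposition \ref{flat}}\label{s3}

Subsection \ref{s31} concerns set functions only. Subsection \ref{s32}
relates them to the sequence spaces.

\subsection{Properties of Carleson Families}\label{s31}

Let $\cS_0(P)$ consist of the maximal cubes of $\cS(P)$, let $\cS_1(P)$
consist of the maximal remaining ones, and so on. These disjoint families
partition $\cS(P)$, and
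\begin{equation}\label{gen}
\bigcup_{l\ge k}\cS_l(P)=\bigcup_{Q\in\cS_k(P)}\cS(Q).
\end{equation}
For measures, facts like the following are standard; see \cite{LN}.

\begin{lemma}\label{car}
Let $\mu:\D\to(0,\infty)$ be nondecreasing and $K\in\mathbb N$.
\begin{itemize}
\item[\rm(i)] If $\Car_\mu(\cS)\le K$, then
$\mu(\cS_k(P))\le K(1-1/K)^k\mu(P)$.
\item[\rm(ii)] Let $\nu:\D\to(0,\infty)$. If $\Car_\nu(\cS)\lesssim1$ for all
finite $\cS$ with $\Car_\mu(\cS)\le6$, then
$\Car_\nu(\cS)\lesssim\Car_\mu(\cS)$ for all $\cS$.
\item[\rm(iii)] For each $P\in\D(P_0)$, let $\cE_P\subset\D(P)$ be a disjoint
family with $\mu(\cE_P)\le\frac12\mu(P)$ and $\Car_\mu(\cE_P)\le K$. Let the
\emph{stopping family} $\cS$ be the smallest family such that $P_0\in\cS$
and $\cE_P\subset\cS$ for all $P\in\cS$. Then $\Car_\mu(\cS)\le2K$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $T_k:=\sum_{l\ge k}\mu(\cS_l(P))$. By \eqref{gen},
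$T_k\le K\mu(\cS_k(P))=K(T_k-T_{k+1})$. Also $T_0\le K\mu(P)$, and (i)
follows.

(ii) The function $\Car_\nu$ is subadditive, and $\Car_\mu\ge1$ on nonempty
families. So it suffices to split a finite $\cS$ with $\Car_\mu(\cS)\le K$
into $K$ families with $\Car_\mu\le6$. Enumerate $\cS$ depth first, so that
every $\cS(P)$ is an interval. For each $l\in\mathbb Z$, color the cubes
with $2^l\le\mu(Q)<2^{l+1}$ cyclically in this order with $K$ colors. If
$\cS(P)$ contains $n_l$ such cubes, then at most $n_l/K+1$ of them have a
given color, and $n_l=0$ if $2^l>\mu(P)$. So each color class $\cS'$ satisfies
\[
\mu(\cS'(P))\le\sum_{2^l\le\mu(P)}\Big(\frac{n_l}K+1\Big)2^{l+1}
\le\frac2K\mu(\cS(P))+4\mu(P)\le6\mu(P).
\]

(iii) A geometric series gives $\mu(\cS(P))\le2\mu(P)$ for $P\in\cS$, and
hence for $P\supset P_0$. If $R\in\D(P_0)\setminus\cS$, let $P$ be the smallest
cube of $\cS$ containing $R$. The maximal cubes of $\cS(R)$ belong to
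$\cE_P$, so $\mu(\cS(R))\le2\mu(\cE_P(R))\le2K\mu(R)$.
\end{proof}

\begin{proposition}\label{mutual}
Let $\mu_0,\mu_1$ be regular. They are both packing and satisfy
$\mu_0\asymp\mu_1$ if and only if there is $\delta>0$ such that, for
$i\in\{0,1\}$, $P\in\D$ and all disjoint $\cE\subset\D(P)$,
\begin{equation}\label{mut}
\frac{\mu_{1-i}(\cE)}{\mu_{1-i}(P)}\lesssim
\Big[1\wedge\frac{\mu_i(\cE)}{\mu_i(P)}\Big]^\delta .
\end{equation}
\end{proposition}

\begin{proof}
Condition \eqref{mut} contains the packing property. If
$\Car_{\mu_i}(\cS)\le6$, apply \eqref{mut} to each $\cS_k(P)$ and sum, using
Lemma \ref{car}(i). This gives $\Car_{\mu_{1-i}}(\cS)\lesssim1$, so
$\mu_0\asymp\mu_1$ by Lemma \ref{car}(ii).

For the converse we take $i=0$ and $\cE\neq\emptyset$. Put
$d(Q):=\mu_0(\cE(Q))/\mu_0(Q)$. Then $d=1$ on $\cE$ and
$d(Q)\le Dd(\widehat Q)$, where $D$ is the constant of $\mu_0$ in \eqref{reg}.
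By packing we may assume $d(P)<1$. Let $\cE_R$ consist of the maximal
$Q\subset R$ with $d(Q)>2d(R)$. Then $\mu_0(\cE_R)\le\frac12\mu_0(R)$. By
Lemma \ref{car}(iii), the stopping family $\cS$ started at $P$ has
$\Car_{\mu_1}(\cS)\sim\Car_{\mu_0}(\cS)\lesssim1$.

On $\cS_k(P)$ we have $d\le(2D)^kd(P)$. By induction, every cube of $\cE$
therefore lies in a cube of $\cS_k(P)$ as long as $(2D)^kd(P)<1$. For the
largest such $k$, packing and Lemma \ref{car}(i) give
$\mu_1(\cE)\lesssim\mu_1(\cS_k(P))\lesssim\gamma^k\mu_1(P)$ with a fixed
$\gamma\in(0,1)$. This is \eqref{mut}.
\end{proof}

In particular $w\asymp1$ for every scalar $w\in A_\infty$, where the weight
$1$ stands for Lebesgue measure. If $W\in\cA_{p,\infty}$, then the weights
$\|W^{1/p}M\|^p$, with $M$ a nonzero matrix, belong to $A_\infty$ uniformly
\cite[Lemma 5.3]{BHYY4}. Hence
\begin{equation}\label{EW}
W\in\cA_{p,\infty}\quad\Longrightarrow\quad E_W\asymp1.
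\end{equation}

\subsection{Sequences Supported on Carleson Families}\label{s32}

The concavity argument in (ii) below is similar to one in
\cite[Section 4]{LLO}.

\begin{lemma}\label{fam}
Let $a=f$, $\mu:=\upsilon^p$, $K\in\mathbb N$, and let $t$ be supported in $\cS$.
\begin{itemize}
\item[\rm(i)] If $\Car_\mu(\cS)\le K$, then $\|t\|\le C(K,p,q)\|t\|_\infty$.
\item[\rm(ii)] If $q<\infty$, $N_Q(t_Q)=1$ for all $Q\in\cS$, and
$\|t\|\le K$, then $\Car_\mu(\cS)\le C(K,p,q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\|g_Q\|_{L^p}^p=N_Q(t_Q)^p\mu(Q)$. Hence
$[t]_P^\theta\le\|t\|_\infty^\theta\sum_k\mu(\cS_k(P))^{\theta/p}$, and (i)
follows from Lemma \ref{car}(i).

For (ii), put $G_k:=\sum_{Q\in\cS_k(P)}g_Q$ and
$H_k:=(\sum_{l\ge k}G_l^q)^{1/q}$. By \eqref{gen},
\[
\|H_k\|_{L^p}^p=\sum_{Q\in\cS_k(P)}[t]_Q^p\le K^p\mu(\cS_k(P))=K^p\|G_k\|_{L^p}^p.
\]
Let $r:=p\vee q$. From $H_k^q=H_{k+1}^q+G_k^q$ we get
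$\|H_k\|_{L^p}^r\ge\|H_{k+1}\|_{L^p}^r+\|G_k\|_{L^p}^r$. For $p\le q$ this is
the reverse Minkowski inequality in $L^{p/q}$, and for $p>q$ it follows
from $H_k^p\ge H_{k+1}^p+G_k^p$. Thus
$\|H_{k+1}\|_{L^p}^r\le(1-K^{-r})\|H_k\|_{L^p}^r$, and so
\[
\mu(\cS_k(P))\le\|H_k\|_{L^p}^p\le(1-K^{-r})^{kp/r}K^p\mu(P).
\]
Summing over $k$ proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
For $a=f$ and $q<\infty$, apply Lemma \ref{fam} with $\cS=\D$.

For $a=f$ and $q=\infty$, the bound $N_Q(t_Q)\le1$ implies
$g_Q^p\lesssim\frac{\mu(Q)}{|Q|}\|W^{1/p}A_Q^{-1}\|^p\one_Q$, so (iii) is
sufficient. For the necessity, use the $m$ sequences
$t_Q=|Q|^{\frac sn+\frac12-\frac1p}\upsilon(Q)A_Q^{-1}e_l$, for which
$N_Q(t_Q)\sim1$, and sum over $l$.

For $a=b$, put $\sigma_k(P):=\mu(\D_{j_P+k}(P))/\mu(P)$. The space is flat
exactly when
\[
K:=\sup_P\|\{\sigma_k(P)^{1/p}\}_{k\ge0}\|_{\ell^q}<\infty.
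\]
For $q=\infty$ this is (ii). Let $q<\infty$. If $\mu$ is summable, then
$K<\infty$ by Lemma \ref{car}(i). If $K<\infty$, then
$\sigma_k(P)\le K^p\sigma_l(P)$ for $l\le k$, so
$(k+1)\sigma_k(P)^{q/p}\le K^{2q}$. Hence $\sup_P\sigma_{k_0}(P)\le\frac12$
for some $k_0$. Iteration gives $\sigma_{ik_0+l}(P)\le2^{-i}K^p$, and $\mu$ is
summable.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{rigid}}\label{s4}

Sequences with one nonzero entry show that $X_0=X_1$ implies (C1). Under
(C1) the two versions of $\|\cdot\|_\infty$ are equivalent, and we use that
of $X_0$. Let $D$ satisfy \eqref{reg} for both $\upsilon_i$. When $s_0=s_1$,
multiplying $t_Q$ by a power of $|Q|$ reduces matters to $s_0=s_1=-n/2$.
We always make this reduction, so that $g_Q=|W_i^{1/p_i}t_Q|\one_Q$ in $X_i$.

\subsection{Proof of Theorem \ref{rigid}}

Two flat spaces satisfying (C1) are equal. Suppose now that $X_0=X_1$ and
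that this space is not flat. We show that (a), (b) and (c) all fail.

Fix $k\in\mathbb N$ and $\varepsilon>0$. The ratio $\|t\|_0/\|t\|_\infty$ is
unbounded on finitely supported sequences. Splitting the levels into
residue classes modulo $k+1$, we find a finitely supported $t$ with
\[
\|t\|_0=1,\qquad\|t\|_\infty\le\varepsilon,
\]
whose support lies in the levels of one residue class. For $R\in\D$, let
$R^*$ be the smallest cube in these levels that contains $R$. Then
$0\le j_R-j_{R^*}\le k$. For a sequence $u$, put
\[
\|u\|_i^\circ:=\sup_{P\in\D}\frac1{\upsilon_i(P)}
\big[u\one_{\{R:\,R^*\subset P\}}\big]_{i,P}.
\]
If $R\subset P$ and $R^*\not\subset P$, then $j_R<j_P+k$. The number of such $R$
is bounded in terms of $k$, and each contributes at most
$N^i_R(u_R)\upsilon_i(P)$ to $[u]_{i,P}$. Hence
\[
\|u\|_i^\circ\le\|u\|_i\le C\|u\|_i^\circ+C_k\|u\|_\infty,
\]
with $C$ independent of $k$. Each sequence $u$ constructed below satisfies
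$\|u\|_\infty\le C_k\varepsilon$ by \eqref{reg}, and $\|u\|_0^\circ$ is a positive
number independent of $\varepsilon$. Taking $\varepsilon$ small in terms of
$k$, we obtain for all these sequences
\begin{equation}\label{circ}
\|u\|_0^\circ\sim\|u\|_1^\circ\quad\text{with constants independent of }k.
\end{equation}

\emph{Step (1)} Let $u_R:=t_{R^*}$ if $j_R=j_{R^*}+k$, and $u_R:=0$ otherwise.
Then $\|u\|_i^\circ=2^{k(s_i+n/2)}\|t\|_i$. Since $\|t\|_1\sim1$ and $k$ is
arbitrary, \eqref{circ} gives $s_0=s_1$. We now take $s_0=s_1=-n/2$.

\emph{Step (2)} Let $u_R:=t_{R^*}$ for all $R$. Then
$\|u\|_i^\circ=(k+1)^{1/q_i}\|t\|_i$, so $q_0=q_1=:q$. Thus (a) fails.

\emph{Step (3)} Let $a_0=b$ and $k=2L$ with $L\in\mathbb N$. For each $Q$ in the
support of $t$, choose distinct cubes $Q_1,\dots,Q_L\in\D_{j_Q+L}(Q)$ and
vectors $z_{Q,l}$ such that
\[
\int_{Q_l}|W_0^{1/p_0}z_{Q,l}|^{p_0}=\int_Q|W_0^{1/p_0}t_Q|^{p_0}.
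\]
Number them so that $\int_{Q_l}|W_1^{1/p_1}z_{Q,l}|^{p_1}$ is nondecreasing
in $l$. Let $u^l$ have the entry $z_{Q,l}$ at $Q_l$ for every $Q$, and put
$u:=\sum_lu^l$. Let $v$ have the entry $z_{Q,l}$ at all cubes of
$\D_{j_Q+L+l}(Q_l)$ for every $Q$ and $l$. All other entries are zero. The
definition of the Besov-type quasi-norm gives
\[
\|u^l\|_0^\circ=1,\qquad\|u\|_0^\circ=L^{1/p_0},\qquad\|v\|_0^\circ=L^{1/q}.
\]
If $a_1=b$, our numbering gives
$L^{1/p_1}\|u^1\|_1^\circ\le\|u\|_1^\circ\le L^{1/p_1}\|u^L\|_1^\circ$. By
\eqref{circ}, $L^{1/p_0}\sim L^{1/p_1}$, so (b) fails. If $a_1=f$, then for each
$Q$ the function $(\sum_{R:\,R^*=Q}g_R^q)^{1/q}$ is the same for $u$ and for
$v$. Hence $\|u\|_1^\circ=\|v\|_1^\circ$ and $L^{1/p_0}\sim L^{1/q}$, so (c) fails.
This proves Theorem \ref{rigid}.\qed

\subsection{Sufficiency in Theorem \ref{main}}

In finite dimensions, $L^p$ and $\ell^q$ quasi-norms commute on constant
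vectors. This principle comes from the convex body approach to matrix
weights; compare \cite[Proposition 3.4]{Wat}. We include a proof.

\begin{lemma}\label{fub}
For any matrix weight $W$, any cube $Q$ and finitely many $z_l\in\mathbb C^m$,
\[
\Big\|\Big(\sum_l|W^{1/p}z_l|^q\Big)^{1/q}\Big\|_{L^p(Q)}\sim
\Big(\sum_l\big\|\,|W^{1/p}z_l|\,\big\|_{L^p(Q)}^q\Big)^{1/q},
\]
with constants depending only on $m$, $p\in(0,\infty)$ and $q\in(0,\infty]$.
\end{lemma}

\begin{proof}
Let $\phi(y):=(\sum_l|z_l^*y|^q)^{1/q}$. In the quotient of $\mathbb C^m$ by
$\{\phi=0\}$, choose a basis $\{y_i\}$ in $\{\phi\le1\}$ whose determinant has
maximal modulus. Cramer's rule and the quasi-triangle inequality give
$\max_i|c_i|\le\phi(\sum_ic_iy_i)\lesssim\sum_i|c_i|$. So there are
$u_1,\dots,u_m\in\mathbb C^m$ with $\phi(y)\sim\sum_i|u_i^*y|$. Summing over the
rows of an $m\times m$ matrix $B$, we get
$(\sum_l|Bz_l|^q)^{1/q}\sim\sum_i|Bu_i|$. The choices $B=W^{1/p}(x)$ and
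$B=A_Q$ show that both sides in the lemma are comparable to
$|Q|^{1/p}\sum_i|A_Qu_i|$.
\end{proof}

Assume (C1)--(C4). If both $\mu_i$ are summable, then both spaces are flat
by Lemma \ref{fam}(i), and hence equal. So let $s_0=s_1=-n/2$ and
$q_0=q_1=q\in(0,\infty]$. By symmetry, it suffices to prove
\begin{equation}\label{goal}
[t]_{1,P_0}\lesssim\upsilon_1(P_0)
\end{equation}
for $P_0\in\D$ and finitely supported $t$ with $\|t\|_0\le1$. Fix
$J\ge j_{P_0}$ such that $t_Q=0$ when $j_Q>J$. In this proof we select only
cubes $Q\subset P_0$ with $j_Q\le J$.

For $Q\subset P$, define
\[
\kappa_P(Q):=\Big(\sum_{R\in\D,\ Q\subset R\subset P}N^0_Q(t_R)^q\Big)^{1/q}.
\]
By Lemma \ref{fub} and (C1), for both $i$,
\begin{equation}\label{kap}
\int_Q\Big(\sum_{Q\subset R\subset P}|W_i^{1/p_i}t_R|^q\Big)^{p_i/q}
\sim\kappa_P(Q)^{p_i}\mu_i(Q).
\end{equation}
Consequently, for every disjoint $\cE\subset\D(P)$,
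\begin{equation}\label{weak}
\sum_{Q\in\cE}\kappa_P(Q)^{p_0}\mu_0(Q)\lesssim[t]_{0,P}^{p_0}\le\mu_0(P).
\end{equation}

We claim that each $P$ has a disjoint family $\cE_P\subset\D(P)$ such that
\begin{equation}\label{claim}
\mu_0(\cE_P)\le\tfrac12\mu_0(P),\qquad\Car_{\mu_0}(\cE_P)\lesssim1,\qquad
\sum_{Q\in\cL_P}\kappa_P(Q)^{p_1}\mu_1(Q)\lesssim\mu_1(P).
\end{equation}
Here $\cL_P$ is the partition of $P$ formed by $\cE_P$ and the cubes of
$\D_J(P)$ that lie in no member of $\cE_P$. By (C3) there are two cases. In
both, $\Lambda>1$ is a large constant independent of $t$ and $P$.

\emph{Case (1)} Both $\mu_i$ are packing. Let $\cE_P$ consist of the maximal
$Q\subset P$ with $\kappa_P(Q)>\Lambda$. The first assertion in \eqref{claim}
follows from \eqref{weak} when $\Lambda$ is large, and the second from packing.

For the third, note that $\kappa_P(P)\le1$. If $Q\in\cL_P\setminus\{P\}$, then
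$\kappa_P(\widehat Q)\le\Lambda$. By \eqref{reg} we have
$N^0_Q\le DN^0_{\widehat Q}$, whatever the weight is. Hence
\[
\kappa_P(Q)\lesssim D\kappa_P(\widehat Q)+N^0_Q(t_Q)\lesssim1.
\]
Since $\mu_1(\cL_P)\lesssim\mu_1(P)$ by packing, \eqref{claim} follows.

\emph{Case (2)} $p_0=p_1$. Put $\rho:=\mu_1/\mu_0$ and let $\cB$ be the finite
family of all $Q\subset P$ with $\rho(Q)>\Lambda\rho(P)$. Choose
$\cB'\subset\cB$ maximal under inclusion subject to $\Car_{\mu_0}(\cB')\le2$.
Let $\cE_P$ consist of the maximal $R\subset P$ such that
\begin{equation}\label{heavy}
\mu_0(\cB'(R))\ge\mu_0(R).
\end{equation}
Then $\mu_0(\cE_P(R))\le\mu_0(\cB'(R))$ for every $R\in\D$. So
$\Car_{\mu_0}(\cE_P)\le2$. By (C2), $\mu_1(\cB')\lesssim\mu_1(P)$, and therefore
\[
\mu_0(\cE_P)\le\mu_0(\cB')\le\frac{\mu_1(\cB')}{\Lambda\rho(P)}
\lesssim\frac{\mu_0(P)}{\Lambda}.
\]
This gives the first two assertions in \eqref{claim} when $\Lambda$ is large.

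Every $Q\in\cB$ lies in a member of $\cE_P$. Indeed, if $Q\in\cB'$, then $R=Q$
satisfies \eqref{heavy}. Otherwise, by maximality, some $R\supset Q$ satisfies
$\mu_0(\cB'(R))+\mu_0(Q)>2\mu_0(R)$. As $\mu_0$ is nondecreasing, we may replace
$R$ by $P$ if $R\supset P$, and \eqref{heavy} holds again.

Hence, for $Q\in\cL_P\setminus\{P\}$, we have $\widehat Q\notin\cB$ and
$\rho(Q)\le D^{p_0}\rho(\widehat Q)\le D^{p_0}\Lambda\rho(P)$. By \eqref{weak},
\[
\sum_{Q\in\cL_P}\kappa_P(Q)^{p_1}\mu_1(Q)\lesssim
\rho(P)\sum_{Q\in\cL_P}\kappa_P(Q)^{p_0}\mu_0(Q)\lesssim\mu_1(P).
\]
This proves \eqref{claim} in the second case.

Now let $\cS$ be the stopping family started at $P_0$. By Lemma
\ref{car}(iii) and (C2), $\Car_{\mu_1}(\cS)\lesssim1$. For $P\in\cS$, let $t^P$ be
the restriction of $t$ to the cubes $R\subset P$ that lie in no member of
$\cE_P$. Then $t\one_{\D(P_0)}=\sum_{P\in\cS}t^P$. If $t^P_R\ne0$ and $R$ meets
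$Q\in\cL_P$, then $Q\subset R$. So \eqref{kap} and \eqref{claim} give
$[t^P]_{1,P}^{p_1}\lesssim\mu_1(P)$. With $\theta:=\min\{1,p_1,q\}$, Lemma
\ref{car}(i) yields
\[
[t]_{1,P_0}^\theta\le\sum_{k\ge0}\Big(\sum_{P\in\cS_k(P_0)}
[t^P]_{1,P}^{p_1}\Big)^{\theta/p_1}
\lesssim\sum_{k\ge0}\mu_1(\cS_k(P_0))^{\theta/p_1}\lesssim\upsilon_1(P_0)^\theta.
\]
This is \eqref{goal}, and the sufficiency in both parts of Theorem
\ref{main} is proved.\qed

\subsection{Necessity in Theorem \ref{main}}

The case $q=\infty$ needs some preparation. Suppose that $s_0=s_1=-n/2$ and
that (C1) holds. Put $w_i:=E_{W_i}$ and $\alpha(Q):=1/\max_lN^0_Q(e_l)$. Since
$\sum_l|W_i^{1/p_i}e_l|^{p_i}\sim w_i$, we have
\begin{equation}\label{alpha}
\mu_i(Q)\sim\alpha(Q)^{p_i}w_i(Q)\qquad(i=0,1).
\end{equation}
Define
\[
\Phi_i(\cS):=\sup_{P\in\D}\frac1{\mu_i(P)}\int
\Big[\sup_{Q\in\cS(P)}\alpha(Q)\one_Q\Big]^{p_i}w_i .
\]
By \eqref{alpha}, $\Phi_i(\cS)\lesssim\Car_{\mu_i}(\cS)$.

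\begin{lemma}\label{layer}
In this situation the following hold.
\begin{itemize}
\item[\rm(i)] If $\dot f^{s,\upsilon_0}_{p_0,\infty}(W_0)=
\dot f^{s,\upsilon_1}_{p_1,\infty}(W_1)$, then
$\Phi_0(\cS)^{1/p_0}\sim\Phi_1(\cS)^{1/p_1}$ for all $\cS$.
\item[\rm(ii)] If $w_0\asymp w_1$ and $\Car_{\mu_i}(\cS)\le6$, then
$\Car_{\mu_{1-i}}(\cS)\lesssim\Phi_{1-i}(\cS)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The sequences $t^l:=\{\alpha(Q)\one_\cS(Q)e_l\}_Q$ satisfy
$\max_l\|t^l\|_i^{p_i}\sim\Phi_i(\cS)$.

(ii) Take $i=0$ and put $\cS^k:=\{Q\in\cS:2^k\le\alpha(Q)<2^{k+1}\}$ for
$k\in\mathbb Z$. For $R\in\cS^k$, \eqref{alpha} gives
$w_0(\cS^k(R))\lesssim2^{-kp_0}\mu_0(R)\lesssim w_0(R)$. Summing over maximal
cubes, we get $\Car_{w_0}(\cS^k)\lesssim1$, and hence
$\Car_{w_1}(\cS^k)\lesssim1$. Applying this to the maximal cubes of
$\cS^k(P)$, we obtain
\[
\mu_1(\cS^k(P))\lesssim2^{kp_1}
w_1\Big(\Big\{\sup_{Q\in\cS(P)}\alpha(Q)\one_Q\ge2^k\Big\}\Big).
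\]
Summation over $k$ proves (ii).
\end{proof}

Assume now that $X_0=X_1$. We already know (C1).

To prove (C2), let $\cS$ be finite with $\Car_{\mu_0}(\cS)\le6$. In the setting
of Theorem \ref{main}(i), choose $t$ supported in $\cS$ with $N^1_Q(t_Q)=1$
on $\cS$. By (C1) and Lemma \ref{fam}(i), $\|t\|_1\sim\|t\|_0\lesssim1$. So
$\Car_{\mu_1}(\cS)\lesssim1$ by Lemma \ref{fam}(ii). In the setting of Theorem
\ref{main}(ii) with $w_0\asymp w_1$, Lemma \ref{layer} gives
\[
\Car_{\mu_1}(\cS)\lesssim\Phi_1(\cS)\sim\Phi_0(\cS)^{p_1/p_0}\lesssim1.
\]
In both settings, Lemma \ref{car}(ii) and symmetry yield (C2).

To prove (C3), let $\cE$ be a finite disjoint family and choose $t$ supported
in $\cE$ with $N^0_Q(t_Q)=1$ on $\cE$. Then
$\|t\|_i\sim\Car_{\mu_i}(\cE)^{1/p_i}$. Together with (C2), this gives
$\Car_{\mu_0}(\cE)^{1/p_0}\sim\Car_{\mu_0}(\cE)^{1/p_1}$. If $p_0\ne p_1$, it
follows that $\mu_0$ is packing, and then so is $\mu_1$.

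Condition (C4) follows from Theorem \ref{rigid}(a) and Proposition
\ref{flat}(i). The last clause of (ii) follows from \eqref{EW}. The proof of
Theorem \ref{main} is complete.\qed

\section{Applications}\label{s5}

In Subsection \ref{s51} we express invariance on the integrable index by
conditions on single cubes. Subsection \ref{s52} treats the function spaces,
and Subsection \ref{s53} relates the results to the literature.

\subsection{Invariance of Sequence Spaces on the Integrable Index}\label{s51}

Our first application is a matrix John--Nirenberg theorem. We write $\tau$
in place of $\upsilon$ when $\upsilon(Q)=|Q|^\tau$.

\begin{corollary}\label{RH}
Let $0<p_0<p_1<\infty$, $s\in\mathbb R$ and $q\in(0,\infty]$. Let $V$ be a
measurable, almost everywhere positive definite matrix function with
$\|V\|\in L^{p_1}_{\rm loc}$. Then
$\dot f^{s,1/p_0}_{p_0,q}(V^{p_0})=\dot f^{s,1/p_1}_{p_1,q}(V^{p_1})$ if and only if
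\[
\Big(\fint_Q|Vz|^{p_1}\Big)^{1/p_1}\lesssim\Big(\fint_Q|Vz|^{p_0}\Big)^{1/p_0}
\qquad(Q\in\D,\ z\in\mathbb C^m).
\]
\end{corollary}

\begin{proof}
Both $\mu_i$ are Lebesgue measure, so (C2)--(C4) hold. By H\"older's
inequality, the displayed condition is (C1), which is always necessary.
Apply Theorem \ref{main}.
\end{proof}

For a scalar weight $w$ and $\mu:\D\to(0,\infty)$, we write $\mu\in\FW(w)$ if
the Fujii--Wilson type condition
\[
\int\Big[\sup_{Q\in\D(P)}\frac{\mu(Q)}{w(Q)}\one_Q\Big]w\lesssim\mu(P)
\qquad(P\in\D)
\]
holds. The next lemma is known when $\mu$ is a weight and $w=1$
\cite[Section 5]{LLO}, and the same argument works here.

\begin{lemma}\label{FW}
If $\mu\in\FW(w)$, then $\Car_\mu(\cS)\lesssim\Car_w(\cS)$ for all $\cS$. If
$\Car_\mu(\cS)\le C$ for all finite $\cS$ with $\Car_w(\cS)\le2$, then
$\mu\in\FW(w)$. In particular, members of $\FW(w)$ are packing, and
$\FW(w)=\FW(w')$ whenever $w\asymp w'$.
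\end{lemma}

\begin{proof}
For $b_Q\ge0$, the layer-cake formula gives
\begin{equation}\label{emb}
\sum_{Q\in\cS(P)}b_Qw(Q)\le\Car_w(\cS)\int\Big[\sup_{Q\in\cS(P)}b_Q\one_Q\Big]w.
\end{equation}
With $b_Q:=\mu(Q)/w(Q)$, this proves the first statement.

For the second, let $\cE_R$ consist of the maximal $Q\subset R$ with
$b_Q>2Cb_R$. As $\cE_R$ is disjoint, $\Car_w(\cE_R)\le1$. So
$\mu(\cE_R)\le C\mu(R)$ and $w(\cE_R)\le\frac12w(R)$. By Lemma \ref{car}(iii),
the stopping family $\cS$ started at $P$ has $\Car_w(\cS)\le2$. Hence
\[
\int\Big[\sup_{Q\in\D(P)}b_Q\one_Q\Big]w\le2C\mu(\cS)\le2C^2\mu(P).\qedhere
\]
\end{proof}

\begin{theorem}\label{expl}
Let $p_0\ne p_1$, $s\in\mathbb R$ and $q\in(0,\infty]$. Assume that
$E_{W_0}\asymp E_{W_1}\asymp w$ for a scalar weight $w$. Then
$\dot f^{s,\upsilon_0}_{p_0,q}(W_0)=\dot f^{s,\upsilon_1}_{p_1,q}(W_1)$ if and
only if {\rm(C1)} holds and $\upsilon_0^{p_0},\upsilon_1^{p_1}\in\FW(w)$.
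\end{theorem}

\begin{proof}
Assume the stated conditions. By Lemma \ref{FW}, both $\mu_i$ are packing
and $\mu_i\in\FW(w_i)$. By \eqref{alpha}, the latter means
$\Phi_i(\D)<\infty$. Lemmas \ref{layer}(ii) and \ref{car}(ii) give (C2), and
Theorem \ref{main} applies.

Conversely, if the spaces coincide, then (C1)--(C3) hold. By Theorem
\ref{main}(ii) the spaces with $q=\infty$ also coincide. Let $\cS$ be finite
with $\Car_w(\cS)\le2$. By \eqref{alpha} and \eqref{emb} for $w_i$, we have
$\Phi_i(\cS)\sim\Car_{\mu_i}(\cS)$. Lemma \ref{layer}(i) and (C2) now give
$\Car_{\mu_0}(\cS)^{1/p_0}\sim\Car_{\mu_0}(\cS)^{1/p_1}$. So
$\Car_{\mu_i}(\cS)\lesssim1$ for both $i$, and Lemma \ref{FW} gives
$\mu_i\in\FW(w)$.
\end{proof}

The next corollary extends \eqref{old} to all growth functions and all
pairs of integrable indices.

\begin{corollary}\label{one}
Let $W$ be any matrix weight, $0<p_0<p_1<\infty$, $s\in\mathbb R$ and
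$q\in(0,\infty]$. Then
$\dot f^{s,\upsilon_0}_{p_0,q}(W)=\dot f^{s,\upsilon_1}_{p_1,q}(W)$ if and only if
\[
W\sim E_WI_m,\qquad
\frac{\upsilon_0(Q)}{E_W(Q)^{1/p_0}}\sim\frac{\upsilon_1(Q)}{E_W(Q)^{1/p_1}},
\qquad\upsilon_1^{p_1}\in\FW(E_W).
\]
\end{corollary}

\begin{proof}
Put $w:=E_W$. The first two conditions imply (C1). Conversely, (C1) implies
the second condition by \eqref{alpha}. We then argue as in the proof of
\cite[Theorem 6.4]{BYYZ}. Lebesgue differentiation in (C1), applied to a
countable dense set of vectors, gives
\[
|W^{1/p_0}(x)z|\,w(x)^{-1/p_0}\sim|W^{1/p_1}(x)z|\,w(x)^{-1/p_1}
\]
for almost every $x$ and all $z$. Taking for $z$ an eigenvector of the least
eigenvalue $\lambda(x)$ of $W(x)$, we find $\lambda\sim w$, that is, $W\sim wI_m$.

Under (C1), the condition $\mu_i\in\FW(w)$ says that
$\sup_{Q\in\D(P)}\alpha(Q)\one_Q$ has quasi-norm $\lesssim\alpha(P)$ in
$L^{p_i}(P,w\,dx/w(P))$. By H\"older's inequality, the condition for $i=1$
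implies that for $i=0$. Apply Theorem \ref{expl}.
\end{proof}

\begin{remark}
Condition (C2) does not follow from the other three. Let $m=1$, $W=1$,
$p_0<p_1$, and let $\nu$ be a singular doubling measure. Put
$\upsilon_1(Q):=\nu(Q)^{1/p_1}$ and
$\upsilon_0(Q):=\upsilon_1(Q)|Q|^{1/p_0-1/p_1}$. Then (C1) holds, and both
$\mu_i$ are packing by H\"older's inequality. However, $\nu\notin\FW(1)$, since
otherwise the dyadic martingale of $\nu$ would have an integrable majorant
on each cube. So the two spaces in Corollary \ref{one} differ.
\end{remark}

\subsection{Invariance of Function Spaces}\label{s52}

Here each $\upsilon_i$ is a growth function, and all conditions refer to its
regular version $(\upsilon_i)_*$.

\begin{theorem}\label{func}
Let $W_i\in\cA_{p_i,\infty}$ and let $Y_i$ be the function space corresponding
to $X_i$. Then $Y_0=Y_1$ if and only if $X_0=X_1$. Hence Theorems \ref{main}
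and \ref{rigid} decide whether $Y_0=Y_1$ whenever
$(a_0,s_0,p_0,q_0)\ne(a_1,s_1,p_1,q_1)$. In particular, for $p_0\ne p_1$ and
$q\in(0,\infty]$, one has
$\dot F^{s,\upsilon_0}_{p_0,q}(W_0)=\dot F^{s,\upsilon_1}_{p_1,q}(W_1)$ if and only
if {\rm(C1)} holds and
\[
\int_P\sup_{Q\in\D(P)}\frac{\upsilon_i(Q)^{p_i}}{|Q|}\one_Q(x)\,dx
\lesssim\upsilon_i(P)^{p_i}\qquad(P\in\D,\ i=0,1).
\]
\end{theorem}

\begin{proof}
By \cite[Theorem 2.5]{BYYZ} and the Calder\'on reproducing formula,
$\|f\|_{Y_i}\sim\|\{\langle f,\varphi_Q\rangle\}_Q\|_i$ for every distribution
$f$ modulo polynomials. So $X_0=X_1$ implies $Y_0=Y_1$. By
\cite[Theorems 5.17 and 5.20, Remark 5.21]{BYYZ}, a sufficiently smooth
Daubechies wavelet $\psi$ satisfies $\|\sum_Qt_Q\psi_Q\|_{Y_i}\sim\|t\|_i$ for
both $i$ and all finitely supported $t$. This gives the converse. The
remaining assertions follow from \eqref{EW}, Remark \ref{scope}, and Theorem
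\ref{expl} with $w=1$.
\end{proof}

By Corollary \ref{one}, no choice of growth functions produces invariance
for a fixed weight that is not essentially scalar. The obstruction
disappears when the weight varies with the index.

\begin{theorem}\label{scale}
Let $p\in(0,\infty)$ and $W\in\cA_{p,\infty}$. There is a positive measurable
scalar function $h$ such that, for every $r\in(0,\infty)$, the matrix weight
$W_r:=(hW^{1/p})^r$ belongs to $\cA_{r,\infty}$ and
\[
\dot F^{s,\upsilon_{1/r,W_r}}_{r,q}(W_r)=\dot F^{s,\upsilon_{1/p,W}}_{p,q}(W)
\quad\text{for all }s\in\mathbb R\text{ and }q\in(0,\infty].
\]
\end{theorem}

The factor $h$ is needed because $W^{r/p}$ may fail to be locally integrable.
It is a matrix analogue of the factorization of a scalar $A_\infty$ weight
into an $A_1$ weight and an $RH_\infty$ weight \cite{CN}. We construct it by
Rubio de Francia's iteration, which was applied to matrix weights in
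\cite{BC,Wat}.

\begin{proof}
Put $V:=W^{1/p}$. We use the estimate
\begin{equation}\label{naz}
\Big\|\sup_{R\in\D}c_R\|VA_R^{-1}\|\one_R\Big\|_{L^p}
\lesssim\Big\|\sup_{R\in\D}c_R\one_R\Big\|_{L^p}\qquad(c_R\ge0).
\end{equation}
This is \cite[Lemma 3.9(ii)]{BYYZ} with $\upsilon\equiv1$ and $q=\infty$, and it
comes from \cite[Corollary 5.8]{BHYY4}. By \eqref{naz} with
$c_R=(\fint_{3R}|f|)^{2/p}$ and the maximal theorem, the sublinear operator
\[
Tf:=\sup_{R\in\D}\|VA_R^{-1}\|^{p/2}\one_R\fint_{3R}|f|
\]
is bounded on $L^2$. Fix a positive $f\in L^2$ and put
$u:=\sum_{k\ge0}(2\|T\|)^{-k}T^kf$. Then $u>0$, $u\in L^2$ and $Tu\le2\|T\|u$.

Let $Q$ be any cube and $x\in Q$. Choose $R\in\D$ containing $x$ with
$\ell(Q)\le\ell(R)<2\ell(Q)$. Up to null sets, $Q\subset3R$ and $R\subset5Q$. The
weights $|Vz|^p$ are uniformly in $A_\infty$, hence uniformly doubling, so
$\|A_RA_Q^{-1}\|\lesssim1$. With $u_Q:=\fint_Qu$, we obtain
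\[
\|V(x)A_Q^{-1}\|^{p/2}u_Q\lesssim Tu(x)\lesssim u(x)
\quad\text{for almost every }x\in Q.
\]
Put $h:=u^{-2/p}$, $U:=hV$ and $B_Q:=u_Q^{-2/p}A_Q$. Then
$\|UB_Q^{-1}\|\lesssim1$ almost everywhere on $Q$. Moreover, by \eqref{Ainf},
\[
\fint_Q\log_+\|B_QU^{-1}\|\le\frac2p\fint_Q\frac u{u_Q}
+\fint_Q\log_+\|A_QV^{-1}\|\lesssim1.
\]
Thus $|Uz|\lesssim|B_Qz|$ almost everywhere on $Q$ and, by Chebyshev's
inequality, $|Uz|\gtrsim|B_Qz|$ on at least half of $Q$. For every $r$, it
follows that $W_r=U^r$ is a matrix weight and that
$(\fint_Q|Uz|^r)^{1/r}\sim|B_Qz|$. By \eqref{Ainf}, $W_r\in\cA_{r,\infty}$.

For the two spaces in the theorem, $|Q|^{s/n+1/2}N_Q(z)$ is comparable to
$|B_Qz|/\|B_Q\|$ and to $|A_Qz|/\|A_Q\|$, respectively. These are equal, so (C1)
holds. The two set functions $\mu_i$ are the $A_\infty$ weights $E_{W_r}$ and
$E_W$. So both $\upsilon_i$ are growth functions, and (C2) and (C3) hold by
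\eqref{EW}. Theorems \ref{main} and \ref{func} finish the proof.
\end{proof}

\subsection{Comparison with Known Results}\label{s53}

\begin{remark}
\begin{itemize}
\item[(i)] Corollary \ref{one} with $\upsilon_i=\upsilon_{1/p_i,W}$ and
$\{p_0,p_1\}=\{p,q\}$ is \eqref{old}. Together with Theorem \ref{func}, it
gives \cite[Theorem 6.6(i)]{BYYZ}. Theorem \ref{rigid}(b) extends the
non-coincidence of $\dot B^{s,1/p}_{p,q}$ and $\dot B^{s,1/q}_{q,q}$ in
\cite[Proposition 6.8(ii)]{BYYZ}. Sufficient conditions for flatness were
given in \cite[Theorem 1]{YY13} and \cite[Lemma 5.4(i)]{BYYZ}, and
Proposition \ref{flat} gives the exact ones.

\item[(ii)] When $V^{p_1}\in\cA_{p_1,\infty}$, the invariance in Corollary
\ref{RH} also follows from that of \eqref{FJ} and the reduction to averaging
spaces in \cite{BHYY1,BHYY5}; see \cite{BGX} for anisotropic averaging spaces.
Corollary \ref{RH} needs no such hypothesis, and not even doubling.
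Embeddings of unweighted spaces whose growth function depends only on the
edge length are studied in \cite{HLMS}.

\item[(iii)] Our conditions have antecedents in the scalar theory of
$\mathrm{BMO}$. Packing is the dyadic form of the condition $D_p$ of Franchi,
P\'erez and Wheeden \cite{FPW} for the functional $\upsilon(Q)|Q|^{-1/p}$. Weight
invariance of $\mathrm{BMO}$-type spaces is studied in \cite{HT}, and its
relation to Fujii--Wilson conditions and sparse families in \cite{OPRR,LLO}.
\end{itemize}
\end{remark}

\end{document}
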